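\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathcal Z}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathsf M}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Filtering through a sensor with critical points]
{Exact small noise asymptotics of nonlinear filtering through a sensor with critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact small noise asymptotics of the optimal filtering error for a scalar signal observed through a function with critical points. For diffusion signals the result covers all polynomial sensors, monotone or not. The error is of order $\eps^{1/2}$, or stays bounded away from zero, or is equivalent to $C\eps^{3/(2n)}$, where the integer $n\ge 4$ is read off the Taylor expansions at the critical points. A generic non-monotone sensor gives $C\eps^{3/10}$ with an explicit constant. For signals driven by the fractional Brownian motion and monotone sensors we find the asymptotics for all values of the Hurst exponent. It has a phase transition, located at $H=1/6$ for the cubic sensor.
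\end{abstract}

\maketitle

\section{Introduction}

Let the signal $X$ and the observation $Y$ be generated by the equations
\begin{equation}\label{XY}
\begin{aligned}
X_t&=X_0+\int_0^t b(X_s)ds+B^H_t,\\
Y_t&=\int_0^t h(X_s)ds+\sqrt\eps B_t .
\end{aligned}
\end{equation}
Here $B^H$ is a fractional Brownian motion (fBm) with $\E(B^H_t)^2=t^{2H}$, $H\in(0,1)$, $B$ is a standard Brownian motion, $X_0$ has finite moments of all orders, and these three are independent. The drift $b$ has a bounded continuous derivative. Fix $T>0$ and let $\F^Y_T=\sigma\{Y_t,t\le T\}$. We are interested in the behavior of the minimal filtering error
$$
P_T(\eps)=\E\big(X_T-\E(X_T|\F^Y_T)\big)^2
$$
as $\eps\to0$. We write $f(\eps)\asymp g(\eps)$ when the ratio of the two sides tends to one.

For the linear model, $b(x)=\beta x$, $h(x)=\mu x$ and $X_0=0$, Kleptsyna, Marushkevych and Chigansky \cite[Theorem 2.1]{KMC} proved that
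\begin{equation}\label{lin}
P_T(\eps)\asymp C_H(\eps/\mu^2)^{\gamma},\qquad \gamma=\frac{2H}{2H+1},\quad
C_H=\frac{\big(\sin(\pi H)\Gamma(2H+1)\big)^{\frac1{2H+1}}}{\sin\frac{\pi}{2H+1}} .
\end{equation}
This reduces to the Kalman--Bucy asymptotics at $H=1/2$, and was extended to fractional observation noise in \cite{ACKM}. For nonlinear diffusions, $H=1/2$, with $h'$ bounded away from zero, the optimal filter behaves locally as a linear one; see the expansions of Katzur, Bobrovsky and Schuss \cite{KBS} and the theorems of Picard \cite{P86}.

These results suggest replacing $\mu$ in \eqref{lin} with $h'(X_T)$ and averaging. For $H=1/2$, however, the average is infinite as soon as $h$ has one critical point. Two classical problems are of this kind. The first is the cubic sensor $h(x)=x^3$, which has no finite dimensional filter \cite{HMS} and was studied by asymptotic methods in \cite{SBS}. The second is the piecewise monotone filtering problem of Fleming and Pardoux \cite{FP}, in which the branch of $h^{-1}$ occupied by the signal must be found by statistical tests, such as those based on the quadratic variation; see also \cite{P93}. To the best of our knowledge, the exact asymptotics of the error has not been proved in either problem. It turns out to be governed by the rare event that $X_T$ is close to a critical point, where the conditional law is far from Gaussian.

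\section{The main results}

The density $p$ of $X_T$ is continuous and positive (Lemma \ref{dens}). Throughout we assume:

\smallskip
\noindent{\bf (A)} $h$ is smooth, each of its derivatives grows at most polynomially, there is no point at which all of them vanish, and $\liminf_{|x|\to\infty}|h'(x)|>0$.
\smallskip

The {\em order} $m_c$ of a point $c$ is the least $m\ge1$ with $h^{(m)}(c)\ne0$, and we set $\kappa_c=|h^{(m_c)}(c)|/m_c!$. The critical points, those with $m_c\ge2$, are finite in number.

\begin{thm}\label{thm1}
Let $H\in(0,1)$ and let $h$ be monotone. With $m=\max_c m_c$, as $\eps\to0$,
$$
P_T(\eps)\asymp
\begin{dcases}
C_H\,\eps^\gamma\,\E|h'(X_T)|^{-2\gamma}, & (4m-6)H<1,\\
\frac{2\gamma}3C_H\,\eps^\gamma\log\frac1\eps\sum_{c:\,m_c=m}p(c)(m\kappa_c)^{-2\gamma}, & (4m-6)H=1,\\
C_{m,H}\sum_{c:\,m_c=m}p(c)\big(\eps/\kappa_c^2\big)^{\frac{3H}{2mH+1}}, & (4m-6)H>1.
\end{dcases}
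$$
The constant $C_{m,H}\in(0,\infty)$ depends only on $m$ and $H$ and is defined in \eqref{CmH}.
\end{thm}

For the cubic sensor, the rate in \eqref{lin} therefore persists if and only if $H<1/6$.

A non-monotone sensor needs an identifiability condition.

\smallskip
\noindent{\bf (B)} There are a constant $C$ and a set $\Sigma\subset\Real^2$, the union of the diagonal and finitely many points, such that
$$
|h(x)-h(y)|+|h'(x)^2-h'(y)^2|\ge\frac{\big(\dist((x,y),\Sigma)\wedge1\big)^C}{C(1+|x|+|y|)^C},\qquad x,y\in\Real.
$$

For a critical point $c$, let $\widetilde m_c$ be the least {\em odd} order of a nonzero derivative of $h$ at $c$. It is finite, since otherwise (B) fails at the pairs $(c+x,c-x)$ as $x\to0$. Put $\widetilde\kappa_c=|h^{(\widetilde m_c)}(c)|/\widetilde m_c!$ and
$$
n_c=2\widetilde m_c-m_c+1,\qquad
\lambda_c=\begin{dcases}\kappa_c,& m_c\text{ odd},\\
\frac{(\widetilde m_c-m_c+1)^2\,\widetilde\kappa_c^2}{2m_c\kappa_c},& m_c\text{ even}.\end{dcases}
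$$
Thus $n_c$ is odd exactly at the local extrema of $h$. With a standard normal $\zeta$, let
\begin{equation}\label{Q}
Q(s)=1-\E\tanh(s+\sqrt s\zeta)=1-\E\tanh^2(s+\sqrt s\zeta).
\end{equation}
This is the minimal mean squared error in estimating a random sign $\varsigma$ from $\sqrt s\varsigma+\zeta$.

\begin{thm}\label{thm2}
Let $H=1/2$, and let $h$ satisfy (B) and have at least one critical point. With $n=\max_c n_c$, the maximum being over the critical points,
\begin{equation}\label{main}
P_T(\eps)\asymp\eps^{\frac3{2n}}\,F_n\sum_{c:\,n_c=n}p(c)\lambda_c^{-3/n},\qquad\eps\to0.
\end{equation}
For even $n$ the constant is $F_n=C_{n-1,1/2}$, and for odd $n$
\begin{equation}\label{Fn}
F_n=\frac2n\Big(\frac{n^2}2\Big)^{3/n}\frac{\Gamma(4/n)}{\Gamma(1/n)}\int_0^\infty s^{3/n-1}Q(s)ds .
\end{equation}
\end{thm}

For polynomial sensors this gives a complete classification.

\begin{cor}\label{cor}
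Let $H=1/2$ and let $h$ be any nonconstant polynomial.

\noindent 1. If $h'$ has no real zeros, then $P_T(\eps)\asymp\sqrt\eps\,\E|h'(X_T)|^{-1}$.

\noindent 2. If $h(c+x)\equiv h(c-x)$ for some $c$, then $\inf_{\eps>0}P_T(\eps)>0$.

\noindent 3. In all other cases \eqref{main} holds.
\end{cor}

\begin{rem}
The sensor $h(x)=x^3+ax$ gives errors of order $\eps^{1/2}$, $\eps^{3/8}$ and $\eps^{3/10}$ for $a>0$, $a=0$ and $a<0$ respectively. The last rate is the generic one for non-monotone sensors, since $n_c=5$ whenever $h''(c)h'''(c)\ne0$. Every $n\ge4$ occurs: take $x^{n-1}$ for even $n$ and $x^{n-3}+x^{n-2}$ for odd $n$.
\end{rem}

\begin{rem}
The exponent $3/10$ can be explained as follows. At distance $\ell$ from a generic extremum, the volatilities of $h(X)$ on the two branches differ by a factor $1+O(\ell)$. The observations supply information about the logarithm of the volatility at a rate of order $\ell/\sqrt\eps$, and it is lost whenever $X$ returns to the extremum. An excursion of height $\ell$ lasts a time of order $\ell^2$ and so collects information $\ell^5/\sqrt\eps$ about the branch. The branch is thus uncertain for $\ell\lesssim\eps^{1/10}$, which produces a squared error $\ell^2$ with probability $\ell$.
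\end{rem}

\begin{rem}
Let $f'$ be positive, bounded and uniformly continuous. The proofs find the error locally in $X_T$, so by Lemma \ref{rough} the same formulas hold for the error in estimating $f(X_T)$, with $p$ replaced by $p\,(f')^2$. Diffusions with state dependent volatility are thus covered whenever their Lamperti transform satisfies our assumptions.
\end{rem}

\section{Preliminary estimates}

In this section the assumptions of either theorem are in force. The exponent $N$ is arbitrarily large, and the constants $C,c_0>0$ may depend on it and change from line to line. An event is {\em negligible} if its probability is $O(\eps^N)$ for all $N$.

\subsection{A conditionally independent copy}
Given $\F^Y_T$, let $X'$ be independent of $X$ and have the same conditional law. Then $(X',Y)$ is distributed as $(X,Y)$, and
$$
P_T(\eps)=\nu_\eps(\Real),\qquad\text{where}\quad \nu_\eps(J):=\tfrac12\E\big[(X_T-X'_T)^2;\,X_T\in J\big].
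$$
Negligible events contribute $O(\eps^N)$ to $\nu_\eps$ and will be discarded. Write $\widehat\varphi=\E(\varphi(X_T)|\F^Y_T)$, so that $\E\varphi(X_T)\varphi(X'_T)=\E\widehat\varphi^2$. If $0\le\chi\le1$ and $w$ is bounded and $\F^Y_T$-measurable, then
\begin{equation}\label{CS}
\E\big[\varphi(X_T)\chi(X_T')w\big]=\E\big[\widehat\varphi\,\widehat\chi\,w\big]\le\big(\E\widehat\varphi^2\big)^{1/2}\big(\E[\chi(X_T)w^2]\big)^{1/2}.
\end{equation}
We will also use the formula
\begin{equation}\label{var}
\E\big(\E(\xi|\mathcal A)\big)^2=\sup_w\E(2\xi w-w^2),\qquad|\xi|\le1,
\end{equation}
where $w$ runs over the $\mathcal A$-measurable variables with $|w|\le1$. It shows that the left hand side is Lipschitz in $\xi\in L^1$, and in the underlying measure with respect to total variation.

\subsection{The local law of the signal}
We realize $B^H$ on the whole line by the Mandelbrot--Van Ness integral with respect to a Brownian motion $W$. Then $B^H_{t+s}-B^H_t=\Pi^t_s+R^t_s$ for $s\ge0$, where, with a normalizing constant $c_H$,
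\begin{align*}
\Pi^t_s&=c_H\int_{-\infty}^t\big((t+s-u)^{H-\frac12}-(t-u)^{H-\frac12}\big)dW_u,\\
R^t_s&=c_H\int_t^{t+s}(t+s-u)^{H-\frac12}dW_u .
\end{align*}

\begin{lem}\label{dens}\

\noindent a. For $t\in(0,T]$ the variable $X_t$ has a positive density $p_t(x)$, continuous in $(t,x)$. It is bounded in $x$, locally uniformly in $t$, by a constant which does not depend on the law of $X_0$.

\noindent b. For $x$ in a compact set and $\delta\le T$,
$$
\E\big[\osc(X;[T-\delta,T])^N\,\big|\,X_T=x\big]\le C\delta^{NH}.
$$

\noindent c. Let $t\to T$, $x\to x_0$ and $\delta\to0$. Conditionally on $X_t=x$, the pair of processes $\delta^{-H}(X_{t+\delta s}-X_t)$, $|s|\le L$, and $\delta^{-H}\Pi^t_{\delta s}$, $0\le s\le L$, converges in law to $(B^H,\Pi^0)$ for every $L$.
\end{lem}

\begin{proof}
By the spectral representation, smooth compactly supported functions vanishing at zero belong to the Cameron--Martin space of $B^H$. Hence there is a standard normal linear functional $\zeta$ of $W$ with $\E\zeta B^H_t=c_0t$ on $[0,T+1]$. Fix $X_0$ and the part of $W$ orthogonal to $\zeta$. Then
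$$
\partial_\zeta X_t=c_0\int_0^t\exp\Big(\int_s^tb'(X_u)du\Big)ds
$$
lies between two positive constants. So the equation $X_t=x$ has a unique root $\zeta_{t,x}$, and the conditional density $q_t(x)$ of $X_t$ is the standard normal density divided by $\partial_\zeta X_t$, both evaluated at this root. It is bounded, positive and continuous, and $p_t=\E q_t$. This proves (a).

Conditioning on $X_t=x$ amounts to replacing $\zeta$ with $\zeta_{t,x}$ and weighting by $q_t(x)/p_t(x)$. By Gronwall's inequality, $\zeta_{t,x}$ and the supremum of the resulting path have bounded moments. Therefore this replacement and the drift change the increments over time $\delta$ by $O(\delta)$ in every $L^N$, which gives (b).

The joint law of $\delta^{-H}(B^H_{t+\delta\cdot}-B^H_t)$ and $\delta^{-H}\Pi^t_{\delta\cdot}$ does not depend on $t$ or $\delta$. Their kernels are translated dilations of a compact family in $L^2(\Real)$ and tend to zero weakly, uniformly in $s$. So the replacement of $\zeta$ changes these processes by $o(1)$, and they are asymptotically independent of $(X_0,W)$. Since $q_t(x)\to q_T(x_0)$ in $L^1$, (c) follows.
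\end{proof}

\subsection{Localization}
The next lemma rules out confusion between distant points.

\begin{lem}\label{rough}
For some $\beta>0$ the event $\{|X_T-X'_T|>\eps^\beta\}$ is negligible.
\end{lem}

\begin{proof}
Let $t\in[T/2,T]$. The orders below are in every $L^N$, uniformly in $t$. With $\delta=\eps^{1/(2H+1)}$ we have $(Y_t-Y_{t-\delta})/\delta=h(X_t)+O(\eps^{\gamma/2})$. The same holds for $X'$, so $h(X_t)-h(X'_t)=O(\eps^{\gamma/2})$. For monotone $h$ the claim follows, because
$$
|x-y|\le C|h(x)-h(y)|+C|h(x)-h(y)|^{1/m}.
$$

Now let $H=1/2$, assume (B) and take $\delta=\eps^{1/4}$. Then
$$
\delta^{-3/2}(Y_{s+2\delta}-2Y_{s+\delta}+Y_s)=\sqrt{2/3}\,h'(X_s)\zeta_s+O(\eps^{1/8}),
$$
where the $\zeta_s$ are standard normal and independent for disjoint intervals $[s,s+2\delta)$. Averaging the squares over $\lfloor\eps^{-1/8}\rfloor$ adjacent intervals ending at $t$ gives an estimate of $h'(X_t)^2$ with error $O(\eps^{1/16})$. Thus $h'(X_t)^2-h'(X'_t)^2=O(\eps^{1/16})$.

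By (B), for some $\beta>0$ the point $(X_t,X'_t)$ is within $\eps^\beta$ of $\Sigma$ outside a negligible event. By a union bound over a grid of mesh $\eps$ and H\"older continuity, this holds, with $2\eps^\beta$, for all $t\in[T/2,T]$ at once. The path $(X,X')$ then stays either near the diagonal or in one disc of radius $2\eps^\beta$. The latter has probability $O(\eps^{N\beta})$, by Lemma \ref{dens}(a) and the Markov property at $N+1$ equally spaced times. It remains to decrease $\beta$.
\end{proof}

Near any point $c$, of order $m\ge1$, we can write $h=h(c)\pm\kappa_c\rho^m$, where $\rho$ is smooth, $\rho(c)=0$ and $\rho'(c)=1$. Put $d(x,y)=|\rho(x)-\rho(y)|$ for odd $m$ and $d(x,y)=\big||\rho(x)|-|\rho(y)|\big|$ for even $m$. Define the scales
$$
r(x)=\Big(\frac{\sqrt\eps}{|h'(x)|}\Big)^{\gamma},\qquad
r_c=\Big(\frac{\sqrt\eps}{\kappa_c}\Big)^{\frac{2H}{2mH+1}},\qquad\bar r(x)=r(x)\wedge r_c .
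$$

\begin{lem}\label{loc}
After a negligible event is removed, for all $x$ in a small neighborhood $V_c$ of $c$ and all $u\ge1$,
\begin{equation}\label{tail}
\PP\big(|X_T-x|\le\bar r(x),\ d(X_T,X'_T)>u\bar r(x)\big)\le C\bar r(x)u^{-N}.
\end{equation}
Consequently, for intervals $J\subset V_c$ of length at least $\inf_J\bar r$,
\begin{equation}\label{d2}
\E\big[d(X_T,X'_T)^2;X_T\in J\big]\le C\int_J\bar r(x)^2dx .
\end{equation}
Moreover, $\limsup_{\eps\to0}\eps^{-\gamma}\nu_\eps(|x|>A)\to0$ as $A\to\infty$.
\end{lem}

\begin{proof}
Let $\bar r=\bar r(x)$ and $\delta=\bar r^{1/H}$. By Lemma \ref{rough} we may assume that, when $X_T$ is near $c$, both paths stay in the domain of $\rho$ during $[T-r_c^{1/H},T]$. Put
$$
\Theta=1+\osc(X;[T-\delta,T])/\bar r+|B_T-B_{T-\delta}|/\sqrt\delta,
$$
and define $\Theta'$ in the same way from $(X',Y)$. By Lemma \ref{dens}, for subsets $S$ of a compact set,
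\begin{equation}\label{Th}
\PP(X_T\in S,\ \Theta\ge u)=\PP(X'_T\in S,\ \Theta'\ge u)\le C|S|u^{-N}.
\end{equation}
Express $Y_T-Y_{T-\delta}$ through each of the two paths. The mean value theorem gives points $y$ and $y'$ in their respective ranges on $[T-\delta,T]$ with
$$
|h(y)-h(y')|\le\sqrt{\eps/\delta}\,(\Theta+\Theta')\le C\bar r\,(|x-c|+\bar r)^{m-1}(\Theta+\Theta').
$$
On the other hand, $|h(y)-h(y')|\ge c_0\,d(y,y')\big(|y-c|+d(y,y')\big)^{m-1}$, and $|y-x|\le\bar r\Theta$ when $|X_T-x|\le\bar r$. These bounds are incompatible if $d(y,y')$ exceeds a large multiple of $\bar r(\Theta+\Theta')$. Hence
$$
d(X_T,X'_T)\le C\bar r(\Theta+\Theta').
$$
The event in \eqref{tail} thus forces $\Theta\vee\Theta'\ge c_0u$. If $\Theta\ge\Theta'$, apply \eqref{Th}. If $\Theta<\Theta'\in[2^i,2^{i+1})$, then $X'_T$ lies in a fixed set of measure $C2^i\bar r$; apply \eqref{Th} again and sum over $i$. This proves \eqref{tail}.

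The function $\bar r$ changes by a bounded factor over the distance $\bar r(x)$, so \eqref{d2} follows by covering $J$. Finally, $|h'|\ge c_0$ outside a compact set, and there the same argument gives $|X_T-X'_T|\le C\eps^{\gamma/2}(\Theta+\Theta')$. The last claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{The limit model}
Fix an odd $m\ge1$ and consider the system
$$
U_t=U_0+B^H_t,\qquad dZ_t=U_t^m\,dt+dB_t,\qquad t\in\Real,
$$
under the product $\M$ of Lebesgue measure for $U_0$ and the law of $(W,B)$. Time shifts preserve $\M$. Let $\Z_t$ be generated by the increments of $Z$ before $t$, and $\G_t$ by $U_t$ and the increments of $W$ before $t$. Both families increase with $t$. Put
$$
S_t(a)=\{|Z_t-Z_{t-1}|\le a^m\},\qquad\Theta_t=\osc(B^H;[t-1,t])+|B_t-B_{t-1}|^{1/m}.
$$
By the mean value theorem,
\begin{equation}\label{Sa}
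\{|U_t|\le a-\Theta_t\}\subset S_t(a)\subset\{|U_t|\le a+\Theta_t\}.
\end{equation}
So $\M$ is $\sigma$-finite on $\Z_t$, and conditional expectations are well defined. Let $U'_0$ be a conditionally independent copy of $U_0$ given $\Z_0$, and set
\begin{equation}\label{CmH}
C_{m,H}=\M\big(U_0-\M(U_0|\Z_0)\big)^2=\tfrac12\M(U_0-U'_0)^2 .
\end{equation}
This constant is positive. Indeed, by the Bayes formula, even the conditional law of $U_0$ given $\Z_0\vee\G_{-1}$ is equivalent to a nondegenerate Gaussian law.

We need to show that revealing the remote past of the signal does not help the filter. This is an exchange of intersection and supremum of $\sigma$-algebras, which may fail in general \cite{BCL}. We adapt two ideas from the theory of filter stability: the entropy bound of \cite{COC} and the passage from the predictor to the filter in \cite{vH}.

\begin{lem}\label{forget}
For $\varphi\in C_c(\Real)$, as $L\to\infty$,
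$$
\M\big(\varphi(U_0)|\Z_0\vee\G_{-L}\big)\to\M\big(\varphi(U_0)|\Z_0\big)\quad\text{in }L^2(\M).
$$
\end{lem}

\begin{proof}
Fix $s\in(0,1]$, $\omega\in\Real$ and $a>0$. Put $\xi_k=\exp\big(i\omega(Z_{k+s}-Z_k)/s\big)$ and
\begin{align*}
d_k&=\M\big[|\M(\xi_0|\Z_0\vee\G_{-k})-\M(\xi_0|\Z_0)|^2;S_0(a)\big]\\
&=\M\big[|\M(\xi_k|\Z_k\vee\G_0)-\M(\xi_k|\Z_k)|^2;S_k(a)\big].
\end{align*}
This sequence decreases to a limit $d_\infty$. We first show that $d_\infty=0$.

Take $H'\in(H,1)$ and a large integer $L$, and let $E=S_0(L^{H'})\in\Z_0$. By \eqref{Sa}, $\M(E)$ is of order $L^{H'}$, and $\M(S_k(a)\setminus E)=O(L^{-N})$ for $0\le k\le L$. Let $\mathrm I$ denote mutual information under the probability $\M(\cdot|E)$. Pinsker's inequality and the chain rule give
\begin{equation}\label{pins}
Ld_\infty\le2\M(E)\,\mathrm I(\G_0;Z_{[0,L]}|\Z_0)+o(1)\le CL^{H'}\mathrm I(z;Z_{[0,L]})+o(1).
\end{equation}
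Here $Z_{[0,L]}$ denotes the increments on $[0,L]$ and $z=U_0+\Pi^0$. The second inequality holds because $U=z+R^0$ on $[0,L]$, while $R^0$ and the future of $B$ are independent of $\G_0\vee\Z_0$.

To bound the information we quantize $z$. For $t>0$, the $j$-th derivative of $\Pi^0$ at $t$ is Gaussian with standard deviation $C_jt^{H-j}$. By \eqref{Sa}, its $N$-th moment under $\M(\cdot|E)$ is still $O(t^{N(H-j)})$, and the moments of $U_0$ grow polynomially in $L$. Fix $0<\theta<1-H'$ and cover $[L^{-A},L]$ by $O(L^\theta\log L)$ adjacent intervals of the form $[t,t(1+L^{-\theta})]$. On each, replace $z$ with its Taylor polynomial of degree $J$ at the left endpoint, with coefficients rounded to multiples of $L^{-A'}$. On $[0,L^{-A}]$ replace $z$ with zero. Call the result $\bar z$.

The Taylor remainders are $O(L^{H-\theta(J+1)})$ in all moments. Hence, for large fixed $A$, $J$ and $A'$,
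$$
\M\Big(\int_0^L\big|(z+R^0)^m-(\bar z+R^0)^m\big|^2dt\,\Big|\,E\Big)\le1
$$
for all large $L$. By the Cameron--Martin formula and convexity, this bounds the mean relative entropy between the observation laws corresponding to $z$ and to $\bar z$. Thus $\mathrm I(z;Z_{[0,L]}|\bar z)\le1$. Each rounded coefficient is described by an integer whose absolute mean is polynomial in $L$, so its entropy is $O(\log L)$. Therefore $\mathrm I(z;Z_{[0,L]})=O(L^\theta\log^2L)$, and \eqref{pins} gives $d_\infty=0$.

Let $\mathcal H=\bigcap_L(\Z_0\vee\G_{-L})$. Since $a$ is arbitrary, reverse martingale convergence yields $\M(\xi_0|\mathcal H)=\M(\xi_0|\Z_0)$. The independent noise contributes the factor $\exp(-\omega^2/2s)$ to both sides. Cancel it and let $s\to0$. The conditional characteristic functions of $U_0^m$ given $\mathcal H$ and given $\Z_0$ then coincide. As $m$ is odd, so do the conditional laws of $U_0$. Another application of reverse martingale convergence completes the proof.
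\end{proof}

\subsection{Convergence to the limit model}
Let $c$ be a point of odd order. We consider two regimes:
\begin{enumerate}
\item[(i)] $x=c$, $r=r_c$ and $m=m_c$;
\item[(ii)] $x=x_\eps\to c$, $r=r(x)$ and $m=1$, where $|x-c|/r_c\to\infty$ if $c$ is critical.
\end{enumerate}
Let $\delta=r^{1/H}$ and $U^\eps_s=(X_{T+\delta s}-x)/r$. After centering and rescaling, the observations take the form $dZ^\eps=g_\eps(U^\eps)ds+dB^\eps$, where $B^\eps$ is a standard Brownian motion. In both regimes, for a suitable sign,
$$
g_\eps(u)=\pm\sqrt{\delta/\eps}\,\big(h(x+ru)-h(x)\big)\to u^m\quad\text{locally uniformly}.
$$

\begin{lem}\label{blow}
In both regimes, under the assumptions of either theorem, for every bounded interval $J$,
$$
r^{-3}\nu_\eps(x+rJ)\to\tfrac12p(c)\,\M\big[(U_0-U'_0)^2;U_0\in J\big].
$$
\end{lem}

\begin{proof}
For $\varphi\in C_c(\Real)$ let $\widehat\varphi=\E(\varphi(U^\eps_0)|\F^Y_T)$. It suffices to show that
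\begin{equation}\label{conv}
r^{-1}\E\widehat\varphi^2\to p(c)\,\M\big(\M(\varphi(U_0)|\Z_0)\big)^2 .
\end{equation}
Indeed, by polarization, $r^{-1}$ times the joint law of $U^\eps_0$ and its copy then converges vaguely to $p(c)$ times the law of $(U_0,U'_0)$. The bound \eqref{tail} supplies uniform integrability.

{\em Lower bound.} Let $w\in L^2(\M)$ be a bounded continuous function of finitely many increments of $Z$ before time zero. Such functions are dense in $L^2(\Z_0)$. Let $\chi\in C_c(\Real)$, $0\le\chi\le1$, equal one on $[-A,A]$. By Lemma \ref{dens},
\begin{align*}
r^{-1}\E[\varphi(U^\eps_0)w(Z^\eps)]&\to p(c)\M[\varphi(U_0)w],\\
r^{-1}\E[\chi(U^\eps_0)w(Z^\eps)^2]&\to p(c)\M[\chi(U_0)w^2].
\end{align*}
By \eqref{tail}, inserting into the first expression the factor $\chi$, evaluated at the copy, changes it by $O(A^{-N})$. Apply \eqref{CS}, let $A\to\infty$ and optimize over $w$. This gives the lower bound in \eqref{conv}.

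{\em Upper bound.} Let $t=T-L\delta$, and add to $\F^Y_T$ the variable $X_0$ and the increments of $W$ and $B$ before $t$. This can only increase $\E\widehat\varphi^2$. Given the added data,
$$
U^\eps_{s-L}=z^\eps_s+R_s+O(\delta^{1-H}),\qquad z^\eps_s=U^\eps_{-L}+\delta^{-H}\Pi^t_{\delta s},\qquad 0\le s\le L,
$$
where $z^\eps$ is known and $R$ is distributed as $R^0$. For $z\in C[0,L]$, let $\Phi(z)$ be the second moment of the conditional expectation of $\varphi(z_L+R_L)$, given the observation $dZ=(z+R)^mds+dB$ on $[0,L]$.

By the Cameron--Martin formula, the law of $(R,Z)$ changes little in total variation under a change of the drift of $Z$ whose uniform norm is small in probability. In view of \eqref{var}, $\Phi$ is continuous. For the same reason, the conditional second moment of the enlarged filter is $\Phi(z^\eps)+o(1)$, uniformly on $\{\|z^\eps\|_\infty\le A\}$. This event has probability $O(r)$. Off it, we bound the second moment by that of $\varphi(U^\eps_0)$.

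Now insert a continuous cutoff in $\|z^\eps\|_\infty$ and apply Lemma \ref{dens}(c) at time $t$. Since $r^{-1}\E\varphi(U^\eps_0)^2\to p(c)\M\varphi(U_0)^2$, the contribution of the complement vanishes as $A\to\infty$. We obtain
$$
\limsup_{\eps\to0}r^{-1}\E\widehat\varphi^2\le p(c)\M\Phi(U_{-L}+\Pi^{-L})=p(c)\M\big(\M(\varphi(U_0)|\Z_0\vee\G_{-L})\big)^2 .
$$
Lemma \ref{forget} completes the proof of \eqref{conv}.
\end{proof}

\subsection{Asymptotic analysis}
For a critical point $c$ put $a_c=2(m_c-1)\gamma$. The sign of $a_c-1$ is that of $(4m_c-6)H-1$. Direct calculation gives
\begin{equation}\label{rr}
r(x)^2=\eps^\gamma(m_c\kappa_c)^{-2\gamma}|x-c|^{-a_c}\big(1+O(|x-c|)\big),\qquad r_c^3=\kappa_c^{-2\gamma}\eps^\gamma r_c^{1-a_c}.
\end{equation}

Let $m_c$ be odd and $a_c>1$. By \eqref{d2}, the part of $V_c$ where $|x-c|>Ar_c$ has $\nu_\eps$-measure at most $CA^{1-a_c}r_c^3$. Together with regime (i) of Lemma \ref{blow}, this shows that $C_{m_c,H}$ is finite and
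\begin{equation}\label{infl}
\nu_\eps(V_c)\asymp p(c)\,C_{m_c,H}\,r_c^3 .
\end{equation}
By Lemma \ref{loc}, the rest of the line, outside the neighborhoods of such points, contributes $O(\eps^\gamma\log\eps^{-1})$. Since the exponent of $r_c$ decreases with $m_c$, this proves the third case of the theorem.

For $m=1$ the limit model is invariant under translations of $U$. The limit in regime (ii) is therefore $C_*p(c)|J|$, with a finite constant $C_*$ depending only on $H$. Let
$$
G=\{x:\ |x|\le A',\ |x-c|\ge Ar_c\text{ for all critical }c\}.
$$
By compactness, $r(x)^{-3}\nu_\eps([x,x+r(x)])-C_*p(x)$ tends to zero uniformly on $G$, as $\eps\to0$ and then $A\to\infty$. Tiling $G$ with such intervals gives, in the same order of limits,
$$
\nu_\eps(G)=(C_*+o(1))\int_Gp(x)r(x)^2dx .
$$
Each omitted interval around a critical point contributes $O(r_c^3)$, and the set $\{|x|>A'\}$ is controlled by Lemma \ref{loc}.

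If all $a_c<1$, then $r_c^3=o(\eps^\gamma)$ and $P_T(\eps)/\eps^\gamma\to C_*\E|h'(X_T)|^{-2\gamma}$. Comparison with \eqref{lin} shows that $C_*=C_H$. If $\max a_c=1$, then by \eqref{rr} each point with $a_c=1$ has $r_c^3=\kappa_c^{-2\gamma}\eps^\gamma$. Its contribution to the integral is equivalent to $2p(c)(m\kappa_c)^{-2\gamma}\eps^\gamma\log r_c^{-1}$, and $\log r_c^{-1}\asymp\frac\gamma3\log\eps^{-1}$. All other contributions are $O(\eps^\gamma)$. \qed

\section{Proof of Theorem \ref{thm2}}

Now $H=1/2$. By Lemma \ref{loc}, the complement of the neighborhoods of the critical points contributes $O(\sqrt\eps)$. Critical points of odd order are covered by \eqref{infl}. It remains to show that at a local extremum $c$, with $n=n_c$,
\begin{equation}\label{fold}
\nu_\eps(V_c)\asymp p(c)F_n\ell_*^3,\qquad\ell_*:=(\sqrt\eps/\lambda_c)^{1/n}.
\end{equation}

\subsection{Rescaling near an extremum}
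We drop the index $c$ and assume that $c=0$ and $h=\kappa\rho^m$ near zero. Let $q=\widetilde m-m+1$. The even part of $\rho$ is $ax^q+O(x^{q+1})$ with $|a|=\widetilde\kappa/(m\kappa)$, so that
$$
n=2q+m-1\ge m+3,\qquad\lambda=a^2q^2m\kappa/2 .
$$
By \eqref{d2}, the error in $|\rho(X_T)|$ is of smaller order than \eqref{fold}:
\begin{equation}\label{mod}
\E\big[d(X_T,X'_T)^2;X_T\in V\big]\le C\eps^{\frac3{2m+2}}\log\eps^{-1}=o(\ell_*^3).
\end{equation}
The problem is thus to estimate the sign of $X_T$.

For a small $\ell\ge\ell_*$, measure the signal in units of $\ell$ and time in units of $\ell^2$. With rescaled Brownian motions, \eqref{XY} becomes
\begin{equation}\label{resc}
dU=\ell b(\ell U)ds+dW,\qquad dZ=g(U)ds+\eta\,dB,
\end{equation}
where
$$
g(u)=\frac{h(\ell u)}{\kappa\ell^m},\qquad
\eta=\frac{\sqrt\eps}{\kappa\ell^{m+1}}=\frac\lambda\kappa\,\alpha^2(\ell_*/\ell)^n,\qquad\alpha:=\ell^{q-1}.
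$$
The derivatives of $g$ grow polynomially, uniformly in $\ell$. On any bounded set and for small $\ell$, $g=\rho_\ell^m$ with $\rho_\ell(u)=\rho(\ell u)/\ell$. Define $j$ by $\rho_\ell(-j(u))=-\rho_\ell(u)$. Then $g(-j(u))=g(u)$ and, as $\ell\to0$,
\begin{equation}\label{j}
g(u)\to u^m,\qquad\frac{j'(u)-1}\alpha\to e(u):=2aq\,u^{q-1},
\end{equation}
locally uniformly with all derivatives. For $z>0$ let $v_\pm(z)$ be the values of $|g'|$ at the positive and negative local preimages of $z$. Then $v_+/v_-=j'(u)$ at $z=g(u)$, $u>0$.

We split time into blocks of length $\Delta=K\eta$, with $K$ fixed. The information in a block will be expressed through
$$
I_J(v)=\sum_{i=1}^J\frac2{(1+(\pi i/v)^2)^2},\qquad\frac v2-2\le I_\infty(v)\le\frac v2,
$$
where the bounds follow by comparison with the integral. For $\ell=\ell_*$ we have $\alpha^2/\Delta=\kappa/(\lambda K)$, and $\lambda$ is chosen so that
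\begin{equation}\label{info}
\frac\kappa{\lambda K}\,e(u)^2I_\infty(Km|u|^{m-1})\xrightarrow[K\to\infty]{}4|u|^{n-2}.
\end{equation}

\subsection{A test for the branch}
We use local spectral statistics of the kind introduced for volatility estimation by Rei\ss\ \cite{R}. For a block $[t,t+\Delta]$ let
$$
\bar Z=\frac{Z_{t+\Delta}-Z_t}\Delta,\qquad S_i=\frac1\eta\sqrt{\frac2\Delta}\int_0^\Delta\cos\frac{\pi is}\Delta\,dZ_{t+s}.
$$
Define the functions
$$
V_i^\pm=1+\Big(\frac{Kv_\pm}{\pi i}\Big)^2,\quad V_i=\frac{V_i^++V_i^-}2,\quad f_i=\frac{V^+_i-V^-_i}{\alpha V_i},\quad\sigma^2=\frac12\sum_{i=1}^Jf_i^2 .
$$
By \eqref{j}, $\sigma^2(g(u))\to e(u)^2I_J(Km|u|^{m-1})$ for $u\ne0$. Fix a finite $J$ and a smooth function $0\le\psi\le1$ with compact support in $(0,\infty)$, and set
$$
\Xi=\frac{\psi(\bar Z)}2\sum_{i=1}^Jf_i(\bar Z)\Big(\frac{S_i^2}{V_i(\bar Z)}-1\Big).
$$

\begin{lem}\label{stat}
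Let $\E_t$ denote conditioning on the whole past of \eqref{resc} at time $t$, and let $z=g(U_t)$. Uniformly for bounded $U_t$ and small $\ell\ge\ell_*$,
\begin{align*}
\E_t\Xi&=\tfrac12\alpha\sign(U_t)\psi(z)\sigma^2(z)+O(\eta),&\E_t|\Xi|^N&\le C,\\
\E_t\Xi^2&=\psi(z)^2\sigma^2(z)+O(\alpha),&\E_t\big[\Xi\,(W_{t+\Delta}-W_t)\big]&=O(\eta).
\end{align*}
\end{lem}

\begin{proof}
By It\^o's formula, $dg(U)=g'(U)dW+b_g(U)ds$, where $b_g$ and its derivative grow polynomially, uniformly in $\ell$. Integration by parts gives
$$
S_i=\zeta_i-\frac1\eta\int_0^\Delta\Psi_i(s)\,dg(U_{t+s}),\qquad\Psi_i(s)=\frac{\sqrt{2\Delta}}{\pi i}\sin\frac{\pi is}\Delta,
$$
where the $\zeta_i$ are independent standard normal functionals of $B$. The $\Psi_i$ are orthogonal, with squared norms $(\Delta/\pi i)^2$. The drift $b_g$ contributes to $S_i$ a term $O(\sqrt\eta)$ known at time $t$, and a remainder $O(\eta)$. Also $\E_tg'(U_{t+s})^2=g'(U_t)^2+O(\eta)$. Hence, for $z$ in the support of $\psi$,
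\begin{equation}\label{S2}
\E_tS_i^2=V_i(z)\big(1+\tfrac12\alpha\sign(U_t)f_i(z)\big)+O(\eta).
\end{equation}

Freeze $g'(U)$ at time $t$. This shows that the vector formed by the $S_i$, $(\bar Z-z)/\sqrt\eta$ and $(W_{t+\Delta}-W_t)/\sqrt\eta$ is within $O(\sqrt\eta)$, in every $L^N$, of a centered Gaussian vector whose first $J$ entries are independent. The statistic $\Xi=\Xi(\bar Z,S)$ is an even polynomial in $S$, whose coefficients have bounded derivatives in $\bar Z$, uniformly in $\ell$. Therefore
$$
\Xi=\Xi(z,S)+\partial_z\Xi(z,S)(\bar Z-z)+O(\eta).
$$
Up to $O(\eta)$, the second term is an odd function of the Gaussian vector, so its mean is $O(\eta)$. With \eqref{S2} this gives the formula for $\E_t\Xi$. The same parity argument applies to $\Xi\,(W_{t+\Delta}-W_t)$. The other two claims follow from the Gaussian approximation, since $\sqrt\eta=O(\alpha)$.
\end{proof}

The first consequence is that the branch is known at scales much larger than $\ell_*$.

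\begin{lem}\label{far}
There is $\ell_0>0$ such that, for $\ell_*\le\ell\le\ell_0$,
$$
\PP\big(|X_T|,|X'_T|\in[\ell/2,4\ell],\ X_TX'_T<0\big)\le C\ell\,(\ell_*/\ell)^N .
$$
\end{lem}

\begin{proof}
Let $A=\ell/\ell_*$ and $K=J=1$, and choose $\psi$ so that $\psi(g(u))=1$ for $1/4\le|u|\le5$. Add up the statistics $\Xi$ over the last $M=\lfloor1/(A\eta)\rfloor$ blocks before the terminal time. The sign of this sum is $\F^Y_T$-measurable, so on the event in question it is wrong for $X$ or for $X'$. It is therefore enough to bound the probability that $|X_T|\in[\ell/2,4\ell]$ and the sign is wrong for $X$.

The blocks cover a rescaled time of at most $1/A$. By Lemma \ref{dens}(b), the paths for which $|U|$ leaves $[1/4,5]$ during this time contribute $O(\ell A^{-N})$. On the other paths $U$ keeps its sign. By Lemma \ref{stat} the conditional mean of every term then has this sign and modulus at least $c_0\alpha$. The martingale part of the sum, stopped on exit, is $O(\sqrt M)$ in every $L^N$. Since $M\alpha^2$ is of order $A^{n-1}$, the conditional probability of an error given the starting point is $O(A^{-N})$. The starting point lies in the required range with probability $O(\ell)$.
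\end{proof}

\subsection{Optimality of the test}
From now on $\ell=\ell_*$, and $\varphi\in C_c(\Real)$ is odd with $|\varphi|\le1$. The next lemma limits what can be learned about the sign after a zero of the signal. The Fisher information which appears in its proof is the continuous time counterpart of the one found by Gloter and Jacod \cite{GJ}.

\begin{lem}\label{flip}
Let $U_0=0$ in \eqref{resc}, let $0<t'\le t''$, and let $E(U)$ be the event that $U$ has no zeros in $[t',t'']$. Then
\begin{multline*}
\limsup_{\eps\to0}\,\sup_w\,\E\big[2\varphi(U_{t''})w-w^2;E(U)\big]\\
\le\E\Big[\varphi(W_{t''})^2\Big(1-Q\Big(\int_0^{t''}|W_s|^{n-2}ds\Big)\Big);E(W)\Big],
\end{multline*}
where $w$ runs over the functionals of $Z$ on $[0,t'']$ with $|w|\le1$.
\end{lem}

\begin{proof}
{\em Step 1: truncation.} By Girsanov's theorem, removing the drift of $U$ costs $o(1)$ in total variation, so let $U=W$. Replace $\rho_\ell(u)$ with $u+\chi(u)(\rho_\ell(u)-u)$, where $\chi$ is a smooth even cutoff equal to one on $[-2A,2A]$. In $g=\rho_\ell^m$, replace the power with a smooth even function which agrees with it on $[-2A,2A]$ and has bounded derivatives. This changes nothing unless $|W|$ exceeds $A$, and we let $A\to\infty$ at the end.

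Keep the notation $\rho_\ell$, $g$, $j$, $e$ for the modified functions, and let $g_0=\lim g$. The functions $g$ and $(j(u)-u)/\alpha$ now have uniformly bounded and uniformly convergent derivatives on $\Real$. The map $\iota=-j$ is an involution with $\rho_\ell\circ\iota=-\rho_\ell$ and $g\circ\iota=g$.

{\em Step 2: reflection.} Let $k^*=\lceil t''/\Delta\rceil$. Let $\mu$ be the law of the data consisting of $Z$ on $[0,k^*\Delta]$ and the values $U_{k\Delta}$, $k\le k^*$. Reflect the data by applying $\iota$ to all these values and keeping $Z$, and let $\mu^*$ be the image of $\mu$. Since $\iota(W)=j^{-1}(-W)$, $\mu^*$ is the law of the same data when the signal is $j^{-1}(W)$.

The two laws are equivalent, as Step 3 shows, and $\Lambda=\log d\mu/d\mu^*$ is odd under the reflection. For any bounded odd function $G$ of the data,
$$
\int G\,d\mu=\frac12\int G\,d(\mu-\mu^*)=\frac12\int G\tanh\frac\Lambda2\,d(\mu+\mu^*)=\int G\tanh\frac\Lambda2\,d\mu .
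$$
Take for $G$ the product of $\varphi(\rho_\ell(U_{k^*\Delta}))w$ and the indicator that all the grid values from time $t'$ on have one sign. It differs from $\varphi(U_{t''})w\mathbf 1_{E(U)}$ by $o(1)$ in $L^1$, uniformly in $w$. Completing the square, we get
\begin{equation}\label{tanh}
\E\big[2\varphi(U_{t''})w-w^2;E(U)\big]\le\E\big[\varphi(U_{t''})^2\tanh^2(\Lambda/2);E(U)\big]+o(1).
\end{equation}

{\em Step 3: one block.} By the Markov property, $d\mu^*/d\mu=\prod_k(1+\xi_k)$, where $1+\xi_k$ is the conditional likelihood ratio of the $k$-th block. Let $u$ and $u'$ be the values of the signal at the ends of a block. Adjoin to its data the Brownian bridge $W^\circ$ of $W$ over the block. Under the two laws the signal is, respectively,
$$
U_s=u+\frac s\Delta(u'-u)+W^\circ_s,\qquad
U^*_s=j^{-1}\Big(j(u)+\frac s\Delta\big(j(u')-j(u)\big)+W^\circ_s\Big).
$$
Under $\mu$, the logarithm of the likelihood ratio of the enlarged data is
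\begin{multline*}
\mathcal L=\log j'(u')+\frac{(u'-u)^2-(j(u')-j(u))^2}{2\Delta}\\
+\frac1\eta\int_0^\Delta\big(g(U^*)-g(U)\big)dB-\frac1{2\eta^2}\int_0^\Delta\big(g(U^*)-g(U)\big)^2ds .
\end{multline*}
Taylor's formula gives $|U^*_s-U_s|\le C\alpha(|u'-u|+|W_s^\circ|)$ and, in every $L^N$, $U^*_s-U_s=-\alpha e(u)W^\circ_s+o(\alpha\sqrt\Delta)$. By the first bound and Gaussian integrability, $\E\exp(N|\mathcal L|)\le C$ for small $\alpha$. The second then yields, in $L^4$ and uniformly in $u$,
$$
\exp\mathcal L=1+\alpha e(u)\mathcal S+o(\alpha),\qquad
\mathcal S=1-\frac{(u'-u)^2}\Delta-\frac{g'(u)}\eta\int_0^\Delta W^\circ dB .
$$
Averaging out the bridge, we obtain $\xi_k=\alpha e(u)\E(\mathcal S|u',Z)+o(\alpha)$ in $L^4$.

Replace $g$ with its tangent line at $u$. This changes the law of $(u',W^\circ,Z)$ by $o(1)$ in total variation, and changes $\mathcal S$, as a function of these variables, by $o(1)$ in $L^2$. The fourth moments of $\mathcal S$ are bounded. By truncation and \eqref{var}, the second moment of $\E(\mathcal S|u',Z)$ also changes by $o(1)$.

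In the linearized model with the signal $u+\vartheta W$, the variable $-\mathcal S$ is the score of the enlarged data at $\vartheta=1$. So the second moment in question is the Fisher information in $(u',Z)$. The endpoint $u'$ contributes $2$. After the known linear part is subtracted, the sine coefficients of $dZ$ are independent and centered Gaussian, with variances $\eta^2+(\vartheta g'(u)\Delta/\pi i)^2$. They contribute $I_\infty(K|g'(u)|)$. Thus, conditionally on the preceding blocks,
$$
\E\xi_k=0,\qquad\E\xi_k^2=\Delta\big(\mathfrak i(u)+o(1)\big),\qquad\E\xi_k^4=O(\Delta^2),
$$
where
$$
\mathfrak i(u)=\frac\kappa{\lambda K}e(u)^2\big(2+I_\infty(K|g_0'(u)|)\big).
$$
Finally, $\E[\xi_k(u'-u)]$ is the mean increment of $j^{-1}(W)$, which is $O(\alpha\Delta)$ by It\^o's formula.

{\em Step 4: the limit.} By the martingale diffusion approximation \cite[Theorem 7.4.1]{EK}, $U$ and the partial sums of $\xi_k$ converge jointly to $W$ and $\int\sqrt{\mathfrak i(W)}\,d\overline W$, where $\overline W$ is an independent Brownian motion. Also $\sum\xi_k^2$ converges to $\I=\int_0^{t''}\mathfrak i(W_s)ds$, and $\Lambda=-\sum\xi_k+\frac12\sum\xi_k^2+o(1)$ in probability. Given $W$, the limit of $\Lambda$ is therefore normal with mean $\I/2$ and variance $\I$. By \eqref{Q}, the right hand side of \eqref{tanh} tends to $\E[\varphi(W_{t''})^2(1-Q(\I/4));E(W)]$. Let $A\to\infty$, then $K\to\infty$, and use \eqref{info}.
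\end{proof}

The two bounds match and identify the limit of the filter. Let $\I_y$ be the integral of $|y+W_s|^{n-2}$ up to the first zero of $y+W$.

\begin{lem}\label{post}
With $\widehat\varphi=\E(\varphi(X_T/\ell)|\F^Y_T)$,
$$
\ell^{-1}\E\widehat\varphi^2\to p(0)\,\mathcal J,\qquad\mathcal J:=\int_\Real\varphi(y)^2\big(1-\E Q(\I_y)\big)dy .
$$
\end{lem}

\begin{proof}
Let the rescaled interval $[0,L]$ correspond to $[T-L\ell^2,T]$, and let $\PP_y$ be the law of \eqref{resc} with $U_0=y$. For a bounded functional $G$ of this interval,
\begin{equation}\label{markov}
\ell^{-1}\E G=\int p_{T-L\ell^2}(\ell y)\,\E_yG\,dy .
\end{equation}
Under $\PP_y$ the law of $U$ converges to that of $y+W$ in total variation. The probability that $U$ visits a fixed bounded set is at most $C(1+|y|)^{-2}$, which provides domination in \eqref{markov} below. The limit measure is $p(0)\M$, where under $\M$ the process $U$ is a Brownian motion started from Lebesgue measure. This measure is invariant under time reversal. So, given $U_L=y$, the integral of $|U|^{n-2}$ from the last zero to $L$ converges in law to $\I_y$ as $L\to\infty$.

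{\em Upper bound.} Partition $[0,L]$ into intervals $[t_i,t_{i+1})$ of length $\theta$. Let $\tau_i$ be the first zero of $U$ after $t_i$, and let $E_i$ be the event that $\tau_i<t_{i+1}$ and $U$ has no zeros in $[t_{i+1},L]$. These events are disjoint. Since $2\varphi\widehat\varphi-\widehat\varphi^2\le\varphi^2$,
$$
\E\widehat\varphi^2\le\sum_i\E\big[2\varphi(U_L)\widehat\varphi-\widehat\varphi^2;E_i\big]+\E\big[\varphi(U_L)^2;\ U\ne0\text{ on }[0,L]\big].
$$
Given the whole past at $\tau_i$, $\widehat\varphi$ is a functional of the subsequent observations. Apply the strong Markov property, Lemma \ref{flip}, \eqref{markov} and Fatou's lemma. The upper limit of $\ell^{-1}$ times the $i$-th term is then at most
$$
p(0)\,\M\Big[\varphi(U_L)^2\Big(1-Q\Big(\int_{\tau_i}^L|U_s|^{n-2}ds\Big)\Big);E_i\Big].
$$
On $E_i$ the time $\tau_i$ is within $\theta$ of the last zero. Let $\theta\to0$ and then $L\to\infty$. The term without zeros vanishes by recurrence, and we get $\limsup\ell^{-1}\E\widehat\varphi^2\le p(0)\mathcal J$.

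{\em Lower bound.} Let $\Lambda^\eps_s$ be $\alpha$ times the sum of the statistics $\Xi$ over the blocks contained in $[0,s]$. By Lemma \ref{stat} and \cite[Theorem 7.4.1]{EK}, under $\PP_y$ the pair $(U,\Lambda^\eps)$ converges in law. In the limit, $U$ is a Brownian motion and
\begin{align*}
d\Lambda&=\tfrac12\sign(U)\psi(U^m)\mathfrak j(U)ds+\psi(U^m)\sqrt{\mathfrak j(U)}\,d\overline W,\\
\mathfrak j(u)&:=\frac\kappa{\lambda K}e(u)^2I_J(Km|u|^{m-1}),
\end{align*}
with $\overline W$ independent of $U$. The step process formed by the block averages $\bar Z$ approximates $U^m$ uniformly, in probability. Let $t_\theta$ be the last time in $[0,L]$ at which it is at most $\theta^m$, with $t_\theta=0$ if there is none. Let $\bar Z_L$ be its final value, and put
$$
w=\varphi\big(|\bar Z_L|^{1/m}\big)\tanh\frac{\Lambda^\eps_L-\Lambda^\eps_{t_\theta}}2 .
$$
This variable is $\F^Y_T$-measurable. For almost every $y$, the last passage time is continuous at almost every Brownian path. So $w$ converges in law, jointly with $U$, to the corresponding functional $w_0$ of the limit.

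Choose an even $\chi\in C_c(\Real)$, $0\le\chi\le1$, equal to one near the support of $\varphi$. By \eqref{mod}, $\E[|\varphi(X_T/\ell)|(1-\chi(X'_T/\ell))]=o(\ell)$. Hence \eqref{CS} and \eqref{markov} give
$$
\liminf_{\eps\to0}\ell^{-1}\E\widehat\varphi^2\ge p(0)\big(\M[\varphi(U_L)w_0]\big)^2\big/\M w_0^2 .
$$
Now let, in this order, $\psi\uparrow1$, $J\to\infty$, $K\to\infty$ and $\theta\to0$. By \eqref{info}, the conditional law of $\sign(U_L)(\Lambda_L-\Lambda_{t_\theta})/2$ given $U$ tends to a normal law. Its mean and variance both equal the integral of $|U|^{n-2}$ since the last zero, or since time $0$ if there is no zero. Finally let $L\to\infty$. By the two expressions in \eqref{Q}, both $\M[\varphi(U_L)w_0]$ and $\M w_0^2$ tend to $\mathcal J$.
\end{proof}

\subsection{The constant}
Let $\chi\in C_c(\Real)$ be even and $\varphi(y)=y\chi(y)$. By homogeneity, Lemma \ref{post} applies to $\varphi$. With $U=X_T/\ell_*$ and $U'=X'_T/\ell_*$,
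$$
\tfrac12\E\big[(U-U')^2\chi(U)\chi(U')\big]=\E\big[U^2\chi(U)\chi(U')\big]-\E\widehat\varphi^2 .
$$
By \eqref{mod}, $\chi(U')$ can be replaced with $\chi(U)$ on both sides, with an error $o(\ell_*)$. Therefore
$$
\ell_*^{-3}\int\chi(x/\ell_*)^2\,\nu_\eps(dx)\to p(0)\int y^2\chi(y)^2\,\E Q(\I_y)\,dy .
$$
For $X_T\in V$ we have $|X_T-X'_T|\le Cd(X_T,X'_T)$, unless the two points have opposite signs and the ratio of their moduli lies in $[1/2,2]$. Summing Lemma \ref{far} over $\ell=2^iA\ell_*$, $i\ge0$, and using \eqref{mod}, we obtain
$$
\nu_\eps\big(V\cap\{|x|>A\ell_*\}\big)\le\big(CA^{3-N}+o(1)\big)\ell_*^3 .
$$
Thus \eqref{fold} holds with $F_n=\int_\Real y^2\,\E Q(\I_y)dy$.

The law of $\I_y$ is classical. For $y>0$ the function $f(y)=\E\exp(-\omega\I_y)$ is the bounded solution of $f''=2\omega y^{n-2}f$ with $f(0)=1$. It is thus a multiple of $\sqrt y\,K_{1/n}\big(\frac2n\sqrt{2\omega}\,y^{n/2}\big)$, where $K_{1/n}$ is the Macdonald function. This is the Laplace transform of $2y^n/(n^2\mathsf G)$, where $\mathsf G$ has the gamma law with shape parameter $1/n$. The substitution $s=2y^n/(n^2\mathsf G)$ gives
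$$
F_n=\frac2n\Big(\frac{n^2}2\Big)^{3/n}\E\mathsf G^{3/n}\int_0^\infty s^{3/n-1}Q(s)ds,
$$
which is \eqref{Fn}. The integral converges because $Q\le1$ decays exponentially. \qed

\subsection{Proof of Corollary \ref{cor}}
Nonconstant polynomials satisfy (A), so part 1 is contained in Theorem \ref{thm1}.

In part 2, $P_T(\eps)$ is at least the error in estimating $X_T$ from the path $|X-c|$. The law of $X$ is equivalent to that of $X_0+W$, and the latter is preserved by reflection about $c$ after the first visit to $c$. Such a visit occurs before $T$ with positive probability. Hence $X_T$ is not a function of the path $|X-c|$, and the error is positive.

For part 3 we verify (B). Let $\Sigma$ be the real zero set of the polynomial
$$
q(x,y)=(h(x)-h(y))^2+(h'(x)^2-h'(y)^2)^2 .
$$
Suppose that its part off the diagonal is infinite. Being semialgebraic, it then contains a nonconstant analytic arc. Along this arc $h'(x)dx=h'(y)dy$ and $h'(x)=\pm h'(y)$, so $y=\pm x+\mathrm{const}$ on a subarc. Then $h$ is periodic or symmetric, and both are excluded. So $\Sigma$ has the required form. H\"ormander's inequality \cite{Ho} states that a real polynomial with a nonempty zero set $\Sigma$ satisfies $|q(z)|\ge c_0(1+|z|)^{-C_1}\dist(z,\Sigma)^{C_2}$ for some positive constants. This gives (B). \qed

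\section{Concluding remarks}

For a diffusion signal, a single critical point of the sensor changes the order of the filtering error. The leading term depends only on the Taylor coefficients of $h$ and the density of $X_T$ at the most degenerate critical points. At local extrema the constant is explicit, and the branch is detected with asymptotically full efficiency by the quadratic statistic of Lemma \ref{stat}. At critical points of odd order the constant is characterized by \eqref{CmH}, and we do not know a closed form for it.

Non-monotone sensors with $H\ne1/2$ are not covered. Reflection at a zero does not preserve the law of the fBm, so the memory of the signal carries additional information about the branch, and Lemma \ref{flip} has no direct analog. The exact rate in that case remains open, as do the corresponding questions for interpolation and for multidimensional signals.

\end{document}
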